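\documentclass{article}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{obs}{Observation}
\newcommand{\bR}{{\bf R}}

\begin{document}

\title{A short proof of the generalised Joyce construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The construction in the title is due to Donaldson \cite{D}, who extended work of
Joyce \cite{J} and of Calderbank and Pedersen \cite{CP} to linearise a family of
fourth order PDE in the plane. His proof goes through the Hessian metric of a
solution, its Laplace operator and its isothermal co-ordinates. This note gives
a proof which needs none of these. We will see that the theorem and its converse
both express the proportionality of three complex $1$-forms, two of which are
classical in the theory of the Monge-Amp\`ere equation.

\section{The main result}

All functions are smooth, and ``convex'' means that the Hessian is positive
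definite. Fix a function $\psi$ on $(0,\infty)$ with $\psi''>0$. For a convex
function $u(x_1,x_2)$, denote the Hessian by $(u_{jk})$, its inverse by
$(u^{jk})$ and its determinant by $J$. The equation to be solved, which arises
from varying $\int\psi(J)\,dx_1dx_2$, is
\begin{equation}\label{nl}
\sum_{j,k}\frac{\partial^2}{\partial x_j\partial x_k}
\left(J\psi'(J)u^{jk}\right)=0.
\end{equation}

Choose $f$ with $f'(t)=t^{1/2}\psi''(t)$. It is a diffeomorphism from
$(0,\infty)$ to an interval $I$, and we put $p(r)=(f^{-1}(r))^{-1/2}$ for
$r\in I$. The associated linear equation, on domains in $\bR\times I$ with
co-ordinates $(H,r)$, is
\begin{equation}\label{lin}
L\xi:=\frac{\partial^2\xi}{\partial H^2}+\frac1{p(r)}\frac{\partial}{\partial r}
\left(p(r)\frac{\partial\xi}{\partial r}\right)=0.
\end{equation}
We abbreviate $p(r)$ to $p$, and write $\xi_{j,H},\xi_{j,r}$ for the partial
derivatives of a function $\xi_j(H,r)$.

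\begin{thm}[Donaldson]
Let $\xi_1,\xi_2$ solve (\ref{lin}), with Jacobian
$\Delta=\xi_{1,H}\xi_{2,r}-\xi_{1,r}\xi_{2,H}$ positive at $(H_0,r_0)$. Then the
forms
$$\epsilon_1=p(\xi_{2,r}\,dH-\xi_{2,H}\,dr),\qquad
\epsilon_2=p(-\xi_{1,r}\,dH+\xi_{1,H}\,dr),$$
$$\epsilon=\xi_1\epsilon_1+\xi_2\epsilon_2$$
are closed. Near $(H_0,r_0)$ we have $\epsilon_1\wedge\epsilon_2\neq0$, so
primitives $x_1,x_2$ of $\epsilon_1,\epsilon_2$ are local co-ordinates. In these
co-ordinates a primitive $u$ of $\epsilon$ is a convex solution of (\ref{nl}),
and $\nabla J$ vanishes nowhere.

Conversely, near a point where $\nabla J\neq0$ (an ``ordinary point''), every
convex solution of (\ref{nl}) comes from such a pair $\xi_1,\xi_2$. The pair is
determined up to translating $H$ and adding constants.
\end{thm}

\section{The proof}

We work locally, and quote only the Poincar\'e lemma and the inverse function
theorem. Given real functions $x_1,x_2,\xi_1,\xi_2,H,r$ on a surface, with $r$
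taking values in $I$, set
$$\alpha_1=dx_1+ip\,d\xi_2,\qquad \alpha_2=dx_2-ip\,d\xi_1,\qquad
dz=dH+i\,dr.$$
When $H,r$ are co-ordinates, a {\it real} $1$-form $\eta$ satisfies
\begin{equation}\label{real}
\eta\wedge dz=0\quad\Longleftrightarrow\quad\eta=0,
\end{equation}
because the left hand side says that $\eta\wedge dH=\eta\wedge dr=0$.

\begin{obs}
Suppose $H,r$ are co-ordinates, and define $\epsilon_1,\epsilon_2$ by the
formulae in the theorem. These two forms are closed if and only if
$\xi_1,\xi_2$ solve (\ref{lin}). Moreover $dx_j=\epsilon_j$ if and only if
$\alpha_j\wedge dz=0$.
\end{obs}

Indeed $d\epsilon_1=-p\,L\xi_2\,dH\wedge dr$ and
$d\epsilon_2=p\,L\xi_1\,dH\wedge dr$. The second statement follows from
(\ref{real}), since
\begin{align*}
\alpha_1&=(dx_1-\epsilon_1)+p(\xi_{2,r}+i\xi_{2,H})\,dz,\\
\alpha_2&=(dx_2-\epsilon_2)-p(\xi_{1,r}+i\xi_{1,H})\,dz.
\end{align*}

\begin{obs}
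We have $\alpha_1\wedge\alpha_2=0$ if and only if $\xi_1dx_1+\xi_2dx_2$ is
closed and $dx_1\wedge dx_2=p^2\,d\xi_1\wedge d\xi_2$.
\end{obs}

These conditions are the imaginary and real parts of the product:
$$\alpha_1\wedge\alpha_2=(dx_1\wedge dx_2-p^2\,d\xi_1\wedge d\xi_2)
+ip\,(d\xi_1\wedge dx_1+d\xi_2\wedge dx_2).$$

\begin{obs}
Let $u(x_1,x_2)$ be convex. With $\partial_j=\partial/\partial x_j$, put
$\xi_j=\partial_ju$, $r=f(J)$, $r_j=\partial_jr$ and
$\theta=p(r_2\,d\xi_1-r_1\,d\xi_2)$, so that
\begin{equation}\label{key}
\theta+i\,dr=i(r_1\alpha_1+r_2\alpha_2).
\end{equation}
Then $u$ solves (\ref{nl}) if and only if $\theta$ is closed. At an ordinary
point, $\theta\wedge dr$ is a positive multiple of $dx_1\wedge dx_2$.
\end{obs}

Put $w=\psi'(J)$. The choice of $f$ and $p$ gives $dw=J^{-1/2}f'(J)\,dJ=p\,dr$.
Since $(Ju^{jk})$ is the cofactor matrix of the Hessian, (\ref{nl}) reads
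$\partial_1v_1+\partial_2v_2=0$, where
\begin{align*}
v_1&=\partial_1(wu_{22})-\partial_2(wu_{12})=p(r_1u_{22}-r_2u_{12}),\\
v_2&=\partial_2(wu_{11})-\partial_1(wu_{12})=p(r_2u_{11}-r_1u_{12}).
\end{align*}
But $\theta=v_2\,dx_1-v_1\,dx_2$, so this equation is $d\theta=0$. The
coefficient of $dx_1\wedge dx_2$ in $\theta\wedge dr$ is
$v_1r_1+v_2r_2=pJ\sum u^{jk}r_jr_k$, which is positive where
$dr=f'(J)\,dJ\neq0$.

\bigskip

We can now prove Theorem 1. Start with $\xi_1,\xi_2$ as in the statement. By
Observation 1 the $\epsilon_j$ are closed and, taking their primitives as the
$x_j$, both $\alpha_j$ are multiples of $dz$. Hence
$\alpha_1\wedge\alpha_2=0$. By Observation 2, $\epsilon$ is closed and
$$dx_1\wedge dx_2=p^2\,d\xi_1\wedge d\xi_2=p^2\Delta\,dH\wedge dr.$$
So near $(H_0,r_0)$ the $x_j$ are co-ordinates, and a primitive $u$ of
$\epsilon$ has $\partial_ju=\xi_j$ and $J=p^{-2}$. Thus $r=f(J)$, and every
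point is ordinary because $dr\neq0$. The identity
$$u_{22}\,dx_1\wedge dx_2=\epsilon_1\wedge d\xi_2
=p(\xi_{2,H}^2+\xi_{2,r}^2)\,dH\wedge dr$$
gives $u_{22}>0$, and as $J>0$ the function $u$ is convex. By (\ref{key}),
$\theta+i\,dr$ is a multiple of $dz$. Subtracting $dz$, so is the real form
$\theta-dH$, and therefore $\theta=dH$ by (\ref{real}). Observation 3 now shows
that $u$ solves (\ref{nl}).

For the converse, start with a convex solution $u$ near an ordinary point and
put $\xi_j=\partial_ju$, $r=f(J)$. By Observation 3 we can write $\theta=dH$,
and $dH\wedge dr$ is a positive multiple of $dx_1\wedge dx_2$. So is
$d\xi_1\wedge d\xi_2=J\,dx_1\wedge dx_2$. Hence $H,r$ are co-ordinates and
$\Delta>0$. Since $\xi_1dx_1+\xi_2dx_2=du$ and $p^2J=1$, Observation 2 gives
$\alpha_1\wedge\alpha_2=0$. By (\ref{key}), $dz$ is a combination of $\alpha_1$
and $\alpha_2$, so $\alpha_j\wedge dz=0$. Observation 1 gives
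$\epsilon_j=dx_j$, and hence that $\xi_1,\xi_2$ solve (\ref{lin}). Finally
$\epsilon=du$, so the construction returns $u$.

As for uniqueness, we saw in the first part that any pair producing $u$
satisfies $\xi_j=\partial_ju$, $r=f(J)$ and $dH=\theta$. These formulae
determine the pair up to a translation of $H$. Adding constants $c_j$ to the
$\xi_j$ leaves the $\epsilon_j$ unchanged, and corresponds exactly to adding
$c_1x_1+c_2x_2$ to $u$. This completes the proof.

\section{Examples and discussion}

\begin{enumerate}

\item The signs can be checked on the pair $\xi_1=H$, $\xi_2=\int dr/p$. Here
$\epsilon_1=dH$ and $\epsilon_2=p\,dr$, so $\alpha_1=dz$ and
$\alpha_2=-ip\,dz$. We may take $x_1=H$ and $x_2=\psi'(f^{-1}(r))$, which gives
$$u=\tfrac12x_1^2+\phi(x_2),\qquad \psi'(\phi''(x_2))=x_2.$$
Then $w=x_2$ and $(v_1,v_2)=(0,1)$, so (\ref{nl}) holds and $\theta=dH$.

\item The closest earlier argument, and the only one I know for general $\psi$,
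is that of \cite{D}. In the scalar-flat case $\psi(t)=-\log t$, the accounts
\cite{AS} and \cite{S} quote the result from there, while \cite{W} again uses
conjugate harmonic functions for the Hessian metric.

The proof in \cite{D} has two main computations. One characterises the
isothermal co-ordinates of $g=\sum u_{jk}dx_jdx_k$ by solving a matrix equation
between two Jacobians. The other converts (\ref{nl}) into the Laplace equation
of $g$ by differentiating the inverse and the determinant of the Hessian.
Neither is needed above: their places are taken by the product in Observation 2
and by the equality of mixed partial derivatives. The same product shows that
$\epsilon$ is closed, that the $x_j$ are co-ordinates and that $r=f(J)$, so
these need no separate calculation. The second linear equation of \cite{D},
satisfied by the $x_j$, also disappears. The proof above includes the
verification that the constructed $u$ is convex and solves (\ref{nl}), which is
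left to the reader in \cite{D}.

The geometric picture can be recovered afterwards. Taking symmetric products,
$$g=d\xi_1\,\epsilon_1+d\xi_2\,\epsilon_2=p\Delta\,(dH^2+dr^2),$$
so $H,r$ are isothermal co-ordinates, and in particular $f(J)$ is harmonic.
(Donaldson's computation proves this last fact in every dimension, which the
theorem does not require.)

\item Several ingredients are borrowed. The first statement of Observation 1 is
in \cite{D}. So is the vector field $(v_1,v_2)$, with the remark, set as an
exercise, that $H$ is its Hamiltonian; we have made this the definition of $H$.
Writing such equations in terms of $w$ and the cofactor matrix is standard, as
in Trudinger and Wang \cite{TW}.

The forms $\alpha_1,\alpha_2$ are the characteristic forms of the elliptic
Monge-Amp\`ere equation $J=p^{-2}$, familiar from the work of Lewy, Heinz and,
for constant $p$, J\"orgens. See \cite{GJM} for the associated first order
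system, and \cite{B} for the description of Monge-Amp\`ere equations by complex
$2$-forms, following Lychagin and Roubtsov. Up to orientation, the relations
$\alpha_j\wedge dz=0$ appear as a property of isothermal co-ordinates in Kenyon
and Prause \cite[Proposition 2.1]{KP}, who apply them to second order
variational equations. The contribution of this note is to link these forms to
the fourth order equation through (\ref{key}), so that both halves of the
theorem follow from their proportionality.

\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AS} M. Abreu and R. Sena-Dias, {\it Scalar-flat K\"ahler metrics on
non-compact symplectic toric 4-manifolds}, arXiv:0910.5466.

\bibitem{B} B. Banos, {\it Monge-Amp\`ere equations and generalized complex
geometry. The two-dimensional case}, arXiv:math/0603432.

\bibitem{CP} D. M. J. Calderbank and H. Pedersen, {\it Selfdual Einstein metrics
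with torus symmetry}, J. Differential Geom. 60 (2002), 485--521.

\bibitem{D} S. K. Donaldson, {\it A generalised Joyce construction for a family
of nonlinear partial differential equations}, arXiv:0805.0127.

\bibitem{GJM} J. A. G\'alvez, A. Jim\'enez and P. Mira, {\it A classification of
isolated singularities of elliptic Monge-Amp\`ere equations in dimension two},
arXiv:1210.5362.

\bibitem{J} D. D. Joyce, {\it Explicit construction of self-dual 4-manifolds},
Duke Math. J. 77 (1995), 519--552.

\bibitem{KP} R. Kenyon and I. Prause, {\it Gradient variational problems in
$\bR^2$}, arXiv:2006.01219.

\bibitem{S} R. Sena-Dias, {\it Uniqueness among scalar-flat K\"ahler metrics on
non-compact toric 4-manifolds}, arXiv:1908.09789.

\bibitem{TW} N. S. Trudinger and X.-J. Wang, {\it The Bernstein problem for
affine maximal hypersurfaces}, Invent. Math. 140 (2000), 399--422.

\bibitem{W} B. Weber, {\it A classification of scalar-flat toric K\"ahler
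instantons in dimension 4}, arXiv:2104.00892.

\end{thebibliography}

\end{document}
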